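\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\col}{\operatorname{col}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\win}{w_{\rm in}}
\newcommand{\wout}{w_{\rm out}}
\newcommand{\Lop}{\mathsf L}
\newcommand{\bop}{\mathsf b}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Acl}{\mathcal A_{\rm cl}}

\begin{document}

\title{Stabilization of 1D Linear Hyperbolic Balance Laws and Networks\\ by One Integrator and Finitely Many Point Sensors}
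\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider one-dimensional linear hyperbolic balance laws with arbitrary boundary couplings and arbitrary boundary and in-domain actuation. Braun, Auriol and Brivadis stabilize such systems by an infinite-dimensional dynamic feedback of the whole state, assuming a stable principal part and the Fattorini--Hautus condition. We prove that a proportional-integral (PI) law with at most one scalar integrator and finitely many point sensors suffices whenever the system can be stabilized at all, even in open loop. This law reaches every decay rate below the optimal one, and the principal part may be unstable. The only structural hypothesis is a nonresonance condition, which is no restriction for constant speeds. We also construct a static state feedback, and show that the hypotheses of Braun, Auriol and Brivadis are exactly those under which a PI law can tolerate small input delays. Three counterexamples show that the integrator cannot be removed, that the number of sensors cannot be bounded in terms of the size of the system, and that the nonresonance condition cannot be dropped.
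\end{abstract}

\section{Introduction}

Hyperbolic balance laws in one space dimension describe canals, pipelines, road traffic, and networks made of such elements~\cite{BC}. In practice the state is measured at a few points, and the regulators are mostly proportional or proportional-integral (PI). Such loops are known to be stable for many particular models~\cite{BC,Hayat}. On the other hand, proportional boundary feedback can fail on a controllable $2\times2$ system when the domain is long; see~\cite[Section~5.6]{BC} and~\cite{HWZ}.

General stabilization theorems rely on richer controllers. Classical backstepping~\cite{HDVK} uses an integral of the whole state and full actuation at one boundary. The most general result we know is due to Braun, Auriol and Brivadis~\cite[Theorem~3.1]{BAB}, who build on their corona-based design~\cite{BABcorona}. They allow any combination of boundary and in-domain inputs. They assume that the speeds are constant and distinct, that the Fattorini--Hautus condition holds, and that the \emph{principal part} (the uncontrolled system without in-domain couplings) is exponentially stable. Their controller is itself a system of transport equations, driven by a backstepping transform of the state, and they report having tried static feedback without success.

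When the principal part is stable, only finitely many modes are unstable, and abstract theory provides finite-dimensional compensators whose order depends on the plant~\cite{Triggiani,JN}. When it is unstable and the system is underactuated, the closest results concern systems without in-domain couplings and the associated delay equations. They include optimal feedbacks for networks with a common speed~\cite{HJZ}, rank conditions for feedback stabilization of difference and neutral equations~\cite{BST,HVL}, and frequency-domain controllability tests~\cite{CFMS,FC}. Feedbacks made of point values appear in~\cite{CN} for conservation laws that are fully actuated at one boundary.

We show that the simplest of these architectures is already sufficient. If the system can be stabilized at a given rate by any square integrable controls, then it is stabilized at that rate by
\[
U(t)=\sum_{j=1}^J F_j\,w(t,x_j)+v\,z(t),\qquad \dot z(t)=\sum_{j=1}^J G_j\,w(t,x_j),\qquad z(t)\in\R,
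\]
or by the proportional term alone. Compared with~\cite{BAB}, the controller state is a single number, finitely many point values are measured, and the decay rate can be prescribed. The stability of the principal part is not needed. The speeds may be variable or equal, and the network is arbitrary. The statement is sharp in three respects (Theorem~\ref{thm:sharp}).

The design has two stages. The first and main one stabilizes the principal part, whose travel times may be incommensurate, by finitely many \emph{present} values of the state. A Bezout identity does not give this directly, since the controller it produces needs a memory. We solve instead a least-squares problem on the countable group generated by the travel times. Its solution is a static feedback by Bellman's principle, and its gains are summable by the argument of Demko, Moss and Smith~\cite{DMS} on inverses of band matrices. The corona theorem, least squares and truncation are also the ingredients of~\cite{BABcorona}, where they give an autoregressive law. The second stage moves the finitely many remaining modes. It combines spectral decomposition~\cite{Triggiani}, Heymann's lemma~\cite{Heymann}, and the idea of placing a filter behind a quadrature rule, which comes from predictor feedback~\cite{MM}; see~\cite{MBA} for filters in hyperbolic systems.

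Section~\ref{sec:problem} sets up the problem, and Section~\ref{sec:main} states the results. Section~\ref{sec:spectral} translates stability into spectral terms. Section~\ref{sec:design} constructs the controller and proves the main theorem. Input delays are treated in Section~\ref{sec:delay} and the counterexamples in Section~\ref{sec:sharp}. Three technical lemmas are proved in the appendices.

\smallskip\noindent\textbf{Notation.}
We write $\Pi_\omega=\{s\in\C:\Re s\ge-\omega\}$. The Euclidean norm and the induced matrix norm are denoted by $|\cdot|$, and $(e_i)$ is the canonical basis. The spaces $L^2$, $H^1$ and $\mathcal C$ (continuous functions, with norm $\|\cdot\|_\infty$) consist of vector-valued functions on $[0,1]$. They are complexified in spectral arguments. All coefficients and gains are real.

\section{Problem Formulation}\label{sec:problem}

\subsection{System considered}

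For $t>0$ and $x\in[0,1]$, let
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
&\partial_tw+\Lambda(x)\partial_xw=\Sigma(x)w+h(x)U(t),\\
&\win(t)=K\wout(t)+BU(t).
\end{aligned}\right.
\end{equation}
The state is $w=\col(w^+,w^-)\in\R^{n}\times\R^{m}$, with $N=n+m\ge1$, and the input is $U\in\R^d$. The incoming and outgoing traces are
\[
\win=\col(w^+(0),w^-(1)),\qquad \wout=\col(w^+(1),w^-(0)).
\]
We take $\Lambda=\diag(\lambda_1,\dots,\lambda_N)$ with $\lambda_i,1/\lambda_i\in L^\infty$. The first $n$ speeds are positive and the others negative. Moreover $\Sigma\in L^\infty$ and $h\in L^2$, and the matrices $K$ and $B$ are arbitrary.

The system of~\cite{BAB} has $K=\left(\begin{smallmatrix}0&Q\\R&0\end{smallmatrix}\right)$ and $B=\col(B_0,B_1)$. A general $K$ describes any finite network, with or without cycles, so no cutting or folding is needed. For $w_0\in L^2$ and locally square integrable $U$, there is a unique solution $w\in C([0,\infty),L^2)$, and it depends continuously on the data. This follows from the method of characteristics~\cite[Section~3]{CFMS} and a bounded perturbation.

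Let $\phi_i(x)$ be the integral of $1/|\lambda_i|$ between the entry point of $w_i$ and $x$, so that $\phi_i'=1/\lambda_i$. Let $\tau_i=\int_0^1dx/|\lambda_i|$ be the travel time. We set
\begin{gather*}
D(s)=\diag(e^{-s\tau_i}),\qquad E(s):\C^N\to\mathcal C,\quad (E(s)y)_i(x)=e^{-s\phi_i(x)}y_i,\\
\Lop(w,U)=-\Lambda w'+\Sigma w+hU,\qquad \bop(w)=\win-K\wout .
\end{gather*}

\subsection{Stabilization objective}

\begin{defn}
Let $\omega\ge0$. System~\eqref{eq:sys} is \emph{$\omega$-stabilizable} if there is $\omega'>\omega$ such that every $w_0\in L^2$ admits a control with
\begin{equation}\label{eq:cost}
\int_0^\infty e^{2\omega't}\big(\|w(t)\|_{L^2}^2+|U(t)|^2\big)\,dt<\infty .
\end{equation}
A closed loop is \emph{$\omega$-stable} if its semigroup is bounded by $Ce^{-\omega't}$ for some $C$ and some $\omega'>\omega$. We omit $\omega$ when it is zero.
\end{defn}

The first notion asks for no feedback structure. Our objective is to turn it into the second with a controller that is as small as possible.

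\subsection{Assumptions}

\begin{assum}[Nonresonance]\label{as:nonres}
For all $i,j$, one has $\Sigma_{ij}=0$ almost everywhere on the set $\{x:\lambda_i(x)=\lambda_j(x)\}$.
\end{assum}

\begin{rem}\label{rem:gauge}
This is only a normalization if any two speeds are either equal almost everywhere or different almost everywhere, in particular if the speeds are constant. Indeed, let $\Sigma^0$ retain the entries $\Sigma_{ij}$ with $\lambda_i\equiv\lambda_j$, and solve $\Lambda\Psi'=\Sigma^0\Psi$, $\Psi(0)=\Id$. The matrix $\Psi$ is block diagonal with respect to the classes of equal speeds. Hence $\Psi^{-1}w$ solves a system of the form~\eqref{eq:sys} whose coupling $\Psi^{-1}(\Sigma-\Sigma^0)\Psi$ satisfies Assumption~\ref{as:nonres}. This change of variables preserves the classes of controllers defined below.
\end{rem}

We shall use two Hautus conditions. The second one is of the type introduced for controllability in~\cite{CFMS}.
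\begin{itemize}
\item[(C1)] For all $s\in\Pi_\omega$ and $g\in L^2$, there is $(w,U)\in H^1\times\C^d$ such that
\begin{equation}\label{eq:res}
sw-\Lop(w,U)=g,\qquad \bop(w)=BU .
\end{equation}
\item[(C2)] There is $c>0$ such that $|\eta^*(\Id-KD(s))|+|\eta^*B|\ge c|\eta|$ for all $s\in\Pi_\omega$ and $\eta\in\C^N$.
\end{itemize}

\begin{rem}\label{rem:C1}
Write~\eqref{eq:sys} as $\dot w=\mathcal Aw+\mathcal BU$. The set of $g$ for which~\eqref{eq:res} is solvable contains the range of $s-\mathcal A$. It is therefore closed, since $\mathcal A$ has compact resolvent. By Green's formula its orthogonal complement is $\ker(\bar s-\mathcal A^*)\cap\ker\mathcal B^*$. Thus (C1) is the Fattorini--Hautus condition on $\Pi_\omega$.

It also amounts to saying that the solutions of~\eqref{eq:res} with $g=0$ form a space of dimension $d$. Indeed, the differential equation alone has $N+d$ independent solutions, and both statements mean that $(w,U)\mapsto(sw-\Lop(w,U),\bop(w)-BU)$ is onto $L^2\times\C^N$.
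\end{rem}

\section{Control Design and Main Result}\label{sec:main}

\subsection{Control law structure}

A \emph{sensor} is a functional $w\mapsto w_i(x)$. A matrix-valued linear combination of finitely many sensors is called \emph{pointwise}. All our controllers have the form
\begin{equation}\label{eq:ctrl}
U=\F w+\int_0^1k(x)w(x)\,dx+Vz,\qquad \dot z=A_cz+\G w,\qquad z\in\R^{n_c},
\end{equation}
where $k\in L^2$ and $\F,\G$ are pointwise. To avoid an algebraic loop, $\F$ does not involve $\win$; the map $\G$ may. We call~\eqref{eq:ctrl}
\begin{itemize}
\item \emph{static} if $n_c=0$;
\item \emph{proportional} if $n_c=0$ and $k=0$;
\item a \emph{PI law with one integrator} if $n_c=1$, $A_c=0$ and $k=0$.
\end{itemize}
The closed-loop operator on $L^2\times\R^{n_c}$ is
\[
\Acl(w,z)=(\Lop(w,U),\,A_cz+\G w),\qquad \operatorname{dom}\Acl=\{(w,z)\in H^1\times\R^{n_c}:\bop(w)=BU\},
\]
with $U$ given by~\eqref{eq:ctrl}. It always generates a $C_0$-semigroup (Lemma~\ref{lem:cl}). In particular, initial data in its domain give $w\in C([0,\infty),H^1)$.

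\subsection{Main result}

\begin{thm}\label{thm:main}
Let Assumption~\ref{as:nonres} hold and let $\omega\ge0$. The following are equivalent.
\begin{itemize}
\item[(i)] System~\eqref{eq:sys} is $\omega$-stabilizable.
\item[(ii)] Conditions {\rm(C1)} and {\rm(C2)} hold.
\item[(iii)] Some proportional law, or some PI law with one integrator, makes the closed loop $\omega$-stable.
\item[(iv)] Some static law makes the closed loop $\omega$-stable.
\end{itemize}
If $B=0$, or if $\Sigma=0$ and $h=0$, a proportional law suffices in {\rm(iii)}.
\end{thm}

The heart of the theorem is (iii). It says that PI laws have the same supremum of decay rates as arbitrary controls. The hypotheses of~\cite[Theorem~3.1]{BAB} imply (ii) with $\omega=0$, because a stable principal part gives (C2) for every $B$; see~\eqref{eq:pp} below. The next result identifies what these stronger hypotheses add.

\begin{thm}\label{thm:delay}
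Let Assumption~\ref{as:nonres} hold. The following are equivalent.
\begin{itemize}
\item[(i)] The principal part is stable, and {\rm(C1)} holds with $\omega=0$.
\item[(ii)] Some proportional law, or some PI law with one integrator, stabilizes~\eqref{eq:sys} for every sufficiently small input delay $\varepsilon\ge0$.
\item[(iii)] Some controller~\eqref{eq:ctrl} does so.
\end{itemize}
\end{thm}

It is natural to hope for more: no integrator, a number of sensors that depends only on $N$ and $d$, and no hypothesis on the speeds. All three statements are false.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(a)] There is a system with $n=m=d=1$ and constant coefficients, satisfying all the hypotheses of~\cite{BAB}, which is $\omega$-stabilizable for every $\omega$ and which no proportional law stabilizes.
\item[(b)] For every $J$, there is a stabilizable system with $N=2$, $d=1$, $\Sigma=0$, $h=0$ and speeds $1$ and $1/\sqrt2$, which is stabilized by no controller~\eqref{eq:ctrl} whose term $\F$ has at most $J$ sensors.
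\item[(c)] There is a stabilizable system with $N=3$ and $d=1$, violating Assumption~\ref{as:nonres}, which is stabilized by no controller~\eqref{eq:ctrl} with $k=0$.
\end{itemize}
\end{thm}

The proof of Theorem~\ref{thm:main} proceeds as follows.
\begin{enumerate}
\item High-frequency estimates yield a stability criterion and the necessity of (C1) and (C2).
\item Under (C2), a proportional law stabilizes the principal part.
\item Under (C1), the remaining modes are assigned with further sensors and one integrator.
\end{enumerate}

\section{Spectral Reformulation}\label{sec:spectral}

\subsection{Stability of the closed loop}

The two lemmas below adapt to the controllers~\eqref{eq:ctrl} a known principle~\cite{NRL,Lichtner}: nonresonant couplings disappear at high frequency. They are proved in Appendices~\ref{app:hf} and~\ref{app:cl}. Let $\Rs(s)g$ be the solution of $sw+\Lambda w'=g$, $\win=0$, that is,
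\[
(\Rs(s)g)_i(x)=\int_{\{\xi:\ \phi_i(\xi)<\phi_i(x)\}}e^{-s(\phi_i(x)-\phi_i(\xi))}\frac{g_i(\xi)}{|\lambda_i(\xi)|}\,d\xi .
\]
The operators $E(s):\C^N\to\mathcal C$ and $\Rs(s):L^2\to\mathcal C$ are uniformly bounded on each $\Pi_\omega$.

\begin{lem}\label{lem:hf}
Let Assumption~\ref{as:nonres} hold. For $s\in\Pi_\omega$ with $|s|$ large, the problem $sw-\Lop(w,U)=g$, $\win=y$ has a unique solution for all $y$, $U$ and $g$. It is holomorphic in $s$, and
\[
\|w-E(s)y-\Rs(s)g\|_\infty\le o(1)\big(|y|+|U|+\|g\|_{L^2}\big)\qquad\text{as }|s|\to\infty\text{ in }\Pi_\omega .
\]
Without Assumption~\ref{as:nonres}, the same holds as $\Re s\to+\infty$.
\end{lem}

For $\F$ as in~\eqref{eq:ctrl}, define
\[
\Delta_\F(s)=\Id-KD(s)-B\F E(s).
\]
Column $i$ of $\F E(s)$ is a finite real combination of exponentials $e^{-s\theta}$ with $0<\theta\le\tau_i$. Every matrix of this kind arises, by placing sensors $w_i(\phi_i^{-1}(\theta))$.

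\begin{lem}\label{lem:cl}
Consider a controller~\eqref{eq:ctrl}.
\begin{itemize}
\item[(a)] The operator $\Acl$ has compact resolvent and generates a $C_0$-semigroup, along which $\|U\|_{L^2(0,1)}\le C(\|w_0\|_{L^2}+|z_0|)$.
\item[(b)] Under Assumption~\ref{as:nonres}, the closed loop is $\omega$-stable if and only if $\Acl$ has no eigenvalue in $\Pi_\omega$ and
\begin{equation}\label{eq:inf}
\inf_{s\in\Pi_\omega}|\det\Delta_\F(s)|>0 .
\end{equation}
\item[(c)] Under Assumption~\ref{as:nonres} and~\eqref{eq:inf}, $\Acl$ has finitely many eigenvalues in $\Pi_\omega$. Set $C_\F=\sup_{\Pi_\omega}\|E(s)\Delta_\F(s)^{-1}\|$. As $|s|\to\infty$ in $\Pi_\omega$, the solutions of~\eqref{eq:res} with $g=0$ satisfy
\begin{equation}\label{eq:gain}
\|w\|_\infty\le C_\F|Bu|+o(1)|u|,\qquad\text{where } u=U-\F w .
\end{equation}
\end{itemize}
\end{lem}

The eigenvalues of the principal part are the zeros of $\det(\Id-KD(s))$. By (b), the principal part is therefore stable if and only if
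\begin{equation}\label{eq:pp}
\inf_{s\in\Pi_0}|\det(\Id-KD(s))|>0 .
\end{equation}

\subsection{Necessary conditions}

The first step of the next proof is the usual one for optimizable systems~\cite{WR}.

\begin{prop}\label{prop:nec}
Under Assumption~\ref{as:nonres}, $\omega$-stabilizability implies {\rm(C1)} and {\rm(C2)}.
\end{prop}

\begin{proof}
The triples $(w_0,w,U)$ that solve~\eqref{eq:sys} and satisfy~\eqref{eq:cost} form a Hilbert space, which projects onto $L^2$. By the open mapping theorem, the control can be chosen so that the integral in~\eqref{eq:cost} is at most $C\|w_0\|_{L^2}^2$. Take $w_0=g$ and apply the Laplace transform. For each $s\in\Pi_\omega$ we obtain a solution of~\eqref{eq:res} with
\begin{equation}\label{eq:unif}
\|w\|_{L^2}+|U|\le C\|g\|_{L^2},
\end{equation}
where $C$ does not depend on $s$. This proves (C1).

Suppose that (C2) fails. There are $s_l\in\Pi_\omega$ and unit vectors $\eta_l$ with $\eta_l^*(\Id-KD(s_l))\to0$ and $\eta_l^*B\to0$. The real parts of the $s_l$ are bounded, since $D(s)\to0$ as $\Re s\to+\infty$. By Dirichlet's theorem, there are arbitrarily large $t$ for which $D(it)$ is arbitrarily close to $\Id$. Adding such numbers $it$ to $s_l$, we may assume that $|s_l|\to\infty$.

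Let $g_l=E(s_l)\diag(1/\tau_i)\eta_l$. This sequence is bounded, and the outgoing trace of $\Rs(s_l)g_l$ is $D(s_l)\eta_l$. Let $(w_l,U_l)$ solve~\eqref{eq:res} with the bound~\eqref{eq:unif}, and let $y_l$ be the incoming trace of $w_l$. Since $\|E(s_l)y\|_{L^2}\ge c|y|$, Lemma~\ref{lem:hf} shows that $(y_l)$ is bounded. By the same lemma, the boundary condition reads
\[
(\Id-KD(s_l))y_l-BU_l=KD(s_l)\eta_l+o(1).
\]
After multiplication by $\eta_l^*$, the left side tends to $0$ and the right side to $1$, a contradiction.
\end{proof}

\section{Design of the Control Law}\label{sec:design}

\subsection{A proportional law for the principal part}

\begin{thm}\label{thm:pp}
Under {\rm(C2)}, there is a pointwise $\F_0$, not involving $\win$, that satisfies~\eqref{eq:inf}.
\end{thm}

Replacing $s$ by $s-\omega$ and $K$ by $KD(-\omega)$, we may assume in this subsection that $\omega=0$. Let
\[
\Gamma=\tau_1\Z+\dots+\tau_N\Z,\qquad \Gamma_0=\Gamma\cap[0,\infty),\qquad\Gamma_1=\Gamma\cap(0,\infty).
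\]
For $\xi=(y,u):\Gamma\to\R^N\times\R^d$, set
\begin{equation}\label{eq:D}
(\mathcal D\xi)(\gamma)=y(\gamma)-\sum_{i=1}^NKe_i\,y_i(\gamma-\tau_i)-Bu(\gamma).
\end{equation}
For $j=0,1$, let $T_j:\ell^2(\Gamma_j,\R^{N+d})\to\ell^2(\Gamma_j,\R^N)$ be defined by extending $\xi$ by zero, applying $\mathcal D$, and restricting to $\Gamma_j$. Both half-lines are needed because $\Gamma$ may be dense in $\R$. The next lemma is proved in Appendix~\ref{app:decay}.

\begin{lem}\label{lem:decay}
Under {\rm(C2)}, $T_j$ is onto for $j=0,1$. Every row and every column of the block matrix of its least-norm right inverse $T_j^\dagger=T_j^*(T_jT_j^*)^{-1}$ is absolutely summable.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
\textbf{Step 1: the optimal control is a static feedback.}
Say that $\xi\in\ell^2(\Gamma)$ is \emph{optimal from $\gamma_0\in\Gamma$} if $\mathcal D\xi=0$ on $\gamma_0+\Gamma_0$, and if $\xi$ has the least norm among the sequences that satisfy this equation and agree with $\xi$ at all $\gamma<\gamma_0$. For $\gamma_0=0$, this means that
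\[
\xi|_{\Gamma_0}=T_0^\dagger f,\qquad f(\gamma)=\sum_{i:\ \tau_i>\gamma}Ke_i\,y_i(\gamma-\tau_i).
\]
Let $T^\dagger_{0,u}(0,\gamma)\in\R^{d\times N}$ be the $u$-part of the block $(0,\gamma)$ of $T_0^\dagger$. For $\theta\in\Gamma_1$, define $F_\theta\in\R^{d\times N}$ by
\[
F_\theta e_i=T^\dagger_{0,u}(0,\tau_i-\theta)Ke_i\quad\text{if }\theta\le\tau_i,\qquad F_\theta e_i=0\quad\text{if }\theta>\tau_i .
\]
Lemma~\ref{lem:decay} gives $\sum_\theta|F_\theta|<\infty$. By translation invariance, every $\xi$ that is optimal from $\gamma_0$ satisfies
\begin{equation}\label{eq:fb}
u(\gamma_0)=\sum_{\theta\in\Gamma_1}F_\theta\,y(\gamma_0-\theta).
\end{equation}

\textbf{Step 2: the impulse response is summable.}
Let $a\in\R^N$. Put $\xi(\gamma)=0$ for $\gamma<0$ and $\xi(0)=(a,0)$. On $\Gamma_1$, let
\[
\xi=T_1^\dagger\Big(\sum_iKe_i\,a_i\,\mathbf 1_{\{\tau_i\}}\Big).
\]
This is the least-norm continuation for which $\mathcal D\xi=0$ on $\Gamma_1$. By Lemma~\ref{lem:decay}, $\|\xi\|_{\ell^1}\le C|a|$.

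The sequence $\xi$ is optimal from every $\gamma_0\in\Gamma_1$. Otherwise we could replace its values on $\gamma_0+\Gamma_0$ by a continuation of smaller norm. This would not affect the equations at $\gamma<\gamma_0$, and would contradict minimality on $\Gamma_1$. Hence~\eqref{eq:fb} holds for all $\gamma_0>0$. It also holds for $\gamma_0\le0$, where both sides vanish. Therefore, for all $\gamma\in\Gamma$,
\[
y(\gamma)-\sum_iKe_i\,y_i(\gamma-\tau_i)-B\sum_\theta F_\theta\,y(\gamma-\theta)=a\,\mathbf 1_{\{0\}}(\gamma).
\]
Multiply by $e^{-s\gamma}$, with $s\in\Pi_0$, and sum over $\gamma$. We get
\[
\Big(\Id-KD(s)-B\sum_\theta F_\theta e^{-s\theta}\Big)\sum_{\gamma\in\Gamma_0}y(\gamma)e^{-s\gamma}=a .
\]
Taking $a=e_1,\dots,e_N$ shows that the matrix in parentheses has an inverse bounded by a constant $C'$ on $\Pi_0$.

\textbf{Step 3: truncation.}
Keep finitely many $F_\theta$, so that the others satisfy $C'|B|\sum|F_\theta|\le1/2$. The truncated matrix has an inverse bounded by $2C'$ on $\Pi_0$, so its determinant is bounded below. Since $F_\theta e_i=0$ for $\theta>\tau_i$, it equals $\Delta_{\F_0}(s)$ for a pointwise $\F_0$.
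\end{proof}

\subsection{Assignment of the remaining modes}\label{sec:modes}

Assume (C1), (C2) and Assumption~\ref{as:nonres}. Let $\mathcal A_0$ be the generator obtained with $U=\F_0w$. By Lemma~\ref{lem:cl}, its spectrum in $\Pi_\omega$ consists of finitely many eigenvalues, of total algebraic multiplicity $r$. If $r=0$, the law $U=\F_0w$ is $\omega$-stabilizing. Suppose that $r\ge1$.

Expressing the corresponding Riesz projection in a real basis of its range, we obtain a surjective map
\[
P:L^2\to\C^r,\qquad Pw=\int_0^1\pi(x)w(x)\,dx,
\]
with $\pi$ real and square integrable, and a real matrix $A_u$ with spectrum in $\Pi_\omega$, such that $P\mathcal A_0=A_uP$. Moreover,
\begin{equation}\label{eq:inj}
\ker(s-\mathcal A_0)\cap\ker P=\{0\}\qquad\text{for all }s\in\Pi_\omega .
\end{equation}

Consider the pairs $(w,U)\in H^1\times\C^d$ with $\bop(w)=BU$, and put $u=U-\F_0w$. Every $u\in\C^d$ occurs: take $\win=Bu$, with $w$ vanishing at the outgoing ends and at the sensors of $\F_0$. The linear expression $P\Lop(w,U)-A_uPw$ vanishes when $u=0$, so it equals $B_uu$ for a real matrix $B_u$. Thus every solution of~\eqref{eq:res} satisfies
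\begin{equation}\label{eq:modal}
(s-A_u)Pw-B_uu=Pg .
\end{equation}
By (C1), $[s-A_u,\,B_u]$ is onto for all $s\in\Pi_\omega$. Hence the pair $(A_u,B_u)$ is controllable.

Let $I_1,\dots,I_J$ be the partition of $[0,1]$ into equal intervals, with midpoints $x_j$, and set
\[
P_Jw=\sum_{j=1}^J\Big(\int_{I_j}\pi\Big)w(x_j).
\]
Then $|P_Jw|\le\|\pi\|_{L^1}\|w\|_\infty$, and $P_Jw\to Pw$ for each $w\in\mathcal C$. We now choose a gain $\Theta\in\R^{d\times r}$ such that
\begin{equation}\label{eq:small}
C_{\F_0}\,|B\Theta|\,\|\pi\|_{L^1}\le\tfrac12 .
\end{equation}

\emph{If $B=0$}, condition~\eqref{eq:small} is void. We choose $\Theta$ so that $A_u+B_u\Theta$ has no eigenvalue in $\Pi_\omega$, and we use the proportional law
\begin{equation}\label{eq:lawP}
U=\F_0w+\Theta P_Jw .
\end{equation}

\emph{If $B\ne0$}, fix $v\in\R^d$ with $Bv\ne0$ and $B_uv\ne0$. Heymann's lemma~\cite{Heymann} states that, for a controllable pair and $B_uv\neq0$, some $\Theta$ makes $(A_u+B_u\Theta,B_uv)$ controllable. The Kalman determinant of this pair is thus a nonzero polynomial in $\Theta$, so we can also impose~\eqref{eq:small}. Adding an integrator at the input preserves controllability. By pole placement, there are $\kappa\in\R^r$ and $a\in\R$ such that
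\begin{equation}\label{eq:aug}
\begin{pmatrix}A_u+B_u\Theta&B_uv\\ \kappa^\top&-a\end{pmatrix}
\end{equation}
has no eigenvalue in $\Pi_\omega$. We use the law
\begin{equation}\label{eq:lawF}
U=\F_0w+\Theta P_Jw+vz,\qquad \dot z=-az+\kappa^\top P_Jw .
\end{equation}

\begin{prop}\label{prop:quad}
For all large $J$, the law~\eqref{eq:lawP}, respectively~\eqref{eq:lawF}, makes the closed loop $\omega$-stable.
\end{prop}

\begin{proof}
We treat~\eqref{eq:lawF}; for~\eqref{eq:lawP}, delete $z$ throughout. With $\F=\F_0+\Theta P_J$, we have
\[
\Delta_\F=\big(\Id-B\Theta P_JE\Delta_{\F_0}^{-1}\big)\Delta_{\F_0}.
\]
So~\eqref{eq:small} gives~\eqref{eq:inf} for every $J$, and it remains to exclude eigenvalues.

Suppose that, along a sequence $J\to\infty$, there are eigenvalues $s_J\in\Pi_\omega$ with eigenvectors normalized by $\|w_J\|_\infty+|z_J|=1$. The vectors $u_J=\Theta P_Jw_J+vz_J$ are bounded.

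If $|s_J|\to\infty$ along a subsequence, then $z_J=(s_J+a)^{-1}\kappa^\top P_Jw_J\to0$. By~\eqref{eq:gain} and~\eqref{eq:small}, $\|w_J\|_\infty\le\frac12\|w_J\|_\infty+o(1)$. This contradicts the normalization.

Otherwise $(s_J)$ is bounded, and the differential equation bounds $(w_J)$ in $H^1$. Along a subsequence, $s_J\to s\in\Pi_\omega$, $z_J\to z$, and $w_J\to w$ uniformly and weakly in $H^1$. Then $P_Jw_J\to Pw$ and $(w,z)\ne0$. The limit solves~\eqref{eq:res} with $g=0$ and $u=\Theta Pw+vz$, and $sz=-az+\kappa^\top Pw$. By~\eqref{eq:modal}, the vector $(Pw,z)$ lies in the kernel of $s$ minus the matrix~\eqref{eq:aug}, so it is zero. Hence $u=0$, and~\eqref{eq:inj} gives $w=0$, a contradiction.
\end{proof}

The filter in~\eqref{eq:lawF} can be turned into a pure integrator, because its state can be read from the boundary traces. Choose $\beta\in\R^N$ with $\beta^\top Bv=1$. On $\operatorname{dom}\Acl$ we have $\bop(w)=B\F w+Bvz$, hence $z=\beta^\top(\bop(w)-B\F w)$. The PI law with one integrator
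\begin{equation}\label{eq:lawPI}
U=\F w+vz,\qquad \dot z=\G w:=\kappa^\top P_Jw-a\,\beta^\top\big(\bop(w)-B\F w\big)
\end{equation}
therefore has exactly the same closed-loop operator as~\eqref{eq:lawF}.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of (iii) and (iv) implies (i), since Lemma~\ref{lem:cl}(a), applied on the intervals $(j,j+1)$, transfers the decay of the state to the control. Proposition~\ref{prop:nec} gives (i)$\Rightarrow$(ii).

Assume (ii). If $r=0$, the law $U=\F_0w$ proves (iii) and (iv). This happens when $\Sigma=0$ and $h=0$, because the eigenvalues of $\mathcal A_0$ are then the zeros of $\det\Delta_{\F_0}$. If $r\ge1$, Proposition~\ref{prop:quad} proves (iii), with the law~\eqref{eq:lawP} if $B=0$ and the law~\eqref{eq:lawPI} otherwise.

For (iv), choose $\Theta'$ so that $A_u+B_u\Theta'$ has no eigenvalue in $\Pi_\omega$, and set $U=\F_0w+\Theta'Pw$. Condition~\eqref{eq:inf} holds by the choice of $\F_0$. If $w$ were an eigenvector for some $s\in\Pi_\omega$, then~\eqref{eq:modal} would give $Pw=0$. Hence $u=0$, and $w=0$ by~\eqref{eq:inj}. Lemma~\ref{lem:cl}(b) concludes.
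\end{proof}

\section{Robustness to Input Delays}\label{sec:delay}

Let the output $U_c$ of the controller be applied with a delay, $U(t)=U_c(t-\varepsilon)$. We model the delay by $d$ transport equations of speed $1/\varepsilon$ with inflow $U_c$, whose outflow is $U$. The result is a system~\eqref{eq:sys} with input $(U,U_c)$, closed by a controller~\eqref{eq:ctrl}, so Lemma~\ref{lem:cl} applies. By a Schur complement, the determinant in~\eqref{eq:inf} becomes $f(s,e^{-\varepsilon s})$, where
\[
f(s,\zeta)=\det\big(\Id-KD(s)-\zeta B\F E(s)\big).
\]
The implication (iii)$\Rightarrow$(i) below is a form of a classical obstruction~\cite{LRW,HVL}.

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
(i)$\Rightarrow$(ii). By~\eqref{eq:pp} we can take $\omega=0$ and $\F_0=0$ in Section~\ref{sec:modes}. If $r=0$, take $U=0$. Otherwise fix a stabilizing law~\eqref{eq:lawP} or~\eqref{eq:lawPI}. Since $|e^{-\varepsilon s}|\le1$ on $\Pi_0$, condition~\eqref{eq:small} bounds $|f(s,e^{-\varepsilon s})|$ below for every $\varepsilon$.

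Suppose that there are eigenvalues $s_l\in\Pi_0$ for delays $\varepsilon_l\to0$. The eigenvectors satisfy
\[
U_l=e^{-\varepsilon_ls_l}(\Theta P_Jw_l+vz_l),\qquad s_lz_l=\G w_l,
\]
and can be normalized by $\|w_l\|_\infty+|z_l|=1$. If $|s_l|\to\infty$, then $z_l\to0$, and~\eqref{eq:gain} and~\eqref{eq:small} contradict the normalization as before. If $(s_l)$ has a bounded subsequence, the same compactness argument gives an eigenvalue in $\Pi_0$ of the loop without delay, which is impossible.

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). The case $\varepsilon=0$ gives (C1), by Lemma~\ref{lem:cl}(a) and Proposition~\ref{prop:nec}. Now fix a small $\varepsilon>0$ outside the rational span of the exponents occurring in $D$ and $\F E$. We have $|f(s,e^{-\varepsilon s})|\ge c>0$ on $\Pi_0$. By Kronecker's theorem, it follows that $|f(s,\zeta)|\ge c$ whenever $s\in\Pi_0$ and $|\zeta|=e^{-\varepsilon\Re s}$. The number of zeros of $f(s,\cdot)$ inside this circle is therefore independent of $s$, and it is zero for large $\Re s$. The minimum modulus principle gives $|f(s,0)|\ge c$ on $\Pi_0$, which is~\eqref{eq:pp}.
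\end{proof}

\section{Sharpness of the Main Result}\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp}. Parts (a) and (c) rest on a sign obstruction to stabilizing two plants with one controller, in the spirit of the parity interlacing property~\cite{YBL}.

\subsection{The integrator cannot be removed}

Consider
\[
\partial_tw^++\partial_xw^+=0,\qquad \partial_tw^--\partial_xw^-=2(w^+-U),\qquad w^+(t,0)=w^-(t,0),\qquad w^-(t,1)=U .
\]
Here $\det(\Id-KD)\equiv1$, so the principal part is stable and (C2) holds for every $\omega$. The solutions of $sw=\Lop(w,U)$ with $w^+(0)=w^-(0)=c$ are $w=c\,a_s+U\,b_s$, where
\[
a_s(x)=\Big(e^{-sx},\ e^{sx}-\frac{2\sinh sx}{s}\Big),\qquad b_s(x)=\Big(0,\ \frac{2(e^{sx}-1)}{s}\Big).
\]
The condition $w^-(1)=U$ becomes $q(s)c=p(s)U$, with the entire functions
\[
q(s)=1-\frac{1-e^{-2s}}{s},\qquad p(s)=e^{-s}-\frac{2(1-e^{-s})}{s},\qquad q(0)=p(0)=-1 .
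\]
At a common zero $s\neq0$, the number $X=e^{-s}$ would satisfy $s=1-X^2$ and $sX=2(1-X)$. Then $X\neq1$ and $X(1+X)=2$, so $X=-2$ and $s=-3$, which is absurd. By Remark~\ref{rem:C1}, (C1) holds for every $\omega$. So the system is $\omega$-stabilizable for every $\omega$, by Theorem~\ref{thm:main}.

Let $U=\F w$ be a proportional law. Every zero of
\[
f(s)=q(s)-\F\big(p(s)a_s+q(s)b_s\big)
\]
is a closed-loop eigenvalue. The function $pa_s+qb_s$ has input $q(s)$ and incoming trace $(p(s),q(s))$. Since $\F E(s)\to0$, Lemma~\ref{lem:hf} gives $f(s)\to1$ as $s\to+\infty$. Likewise $\det\Delta_\F(s)\to1$. Now $a_0+b_0$ is the constant function $\mathbf 1=(1,1)$, so
\[
f(0)=-(1-\F\mathbf 1)=-\det\Delta_\F(0).
\]
Hence one of the real functions $f$ and $\det\Delta_\F$ vanishes somewhere on $[0,\infty)$. By Lemma~\ref{lem:cl}(b), the closed loop is not stable. This proves (a).

\subsection{The number of sensors cannot be bounded}

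Take $\tau_1=1$, $\tau_2=\sqrt2$, $\alpha_1=1$ and $\alpha_2=1+\delta$, with $\delta>0$. Consider two loops sharing one input:
\[
\partial_tw_i+\tau_i^{-1}\partial_xw_i=0,\qquad w_i(t,0)=e^{\alpha_i\tau_i}w_i(t,1)+U(t),\qquad i=1,2 .
\]
Then $\Id-KD=\diag(q_1,q_2)$ with $q_i(s)=1-e^{(\alpha_i-s)\tau_i}$. Since $\alpha_1\ne\alpha_2$, the sum $|q_1|+|q_2|$ is bounded below on $\C$. Up to sign, $q_1$ and $q_2$ are minors of $[\Id-KD,B]$. So (C1) and (C2) hold, and the system is stabilizable.

Fix $J$. Suppose that, along a sequence $\delta\to0$, it is stabilized by controllers whose term $\F$ has at most $J$ sensors. Write $\F E=(F_1,F_2)$. By Lemma~\ref{lem:cl}(b),
\[
f_\delta:=\det\Delta_\F=q_1q_2-F_1q_2-F_2q_1
\]
has no zero in $\Pi_0$. It is a combination of at most $M=2J+4$ exponentials $e^{-\theta s}$ with $0\le\theta\le1+\sqrt2$. So it solves a monic linear differential equation of order $M$ whose constant coefficients are bounded independently of $\delta$. Divide $f_\delta$ by the norm of $(f_\delta,f_\delta',\dots,f_\delta^{(M-1)})(0)$. A subsequence then converges locally uniformly to an entire function $f_*\not\equiv0$. By Hurwitz's theorem, $f_*(1)\ne0$.

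At the zeros $s_j=1+2\pi ij$ of $q_1$, we have $f_\delta(s_j)=-F_1(s_j)q_2(s_j)$. The sequence $j\mapsto F_1(s_j)$ is a combination of at most $J$ geometric sequences whose ratios have modulus one. The linear recurrence it satisfies gives Tur\'an's bound
\[
|F_1(s_0)|\le2^J\max_{1\le j\le J}|F_1(s_j)| .
\]
As $\delta\to0$, we have $q_2(s_0)\to0$, whereas $q_2(s_j)\to1-e^{-2\sqrt2\pi ij}\ne0$ for $j\ge1$. Therefore $|f_\delta(1)|\le o(1)\max_{1\le j\le J}|f_\delta(s_j)|$. This forces $f_*(1)=0$, a contradiction, and (b) follows.

\subsection{The nonresonance assumption cannot be dropped}

\textbf{The system.}
Let $\nu$ be the Riesz product $\prod_{j\ge0}(1+\cos(2\pi4^j\theta))$ on $[0,1]$. It is a singular probability measure without atoms~\cite[Chapter~V, \S7]{Zygmund}. Its coefficient $\widehat\nu(l)=\int e^{2\pi il\theta}d\nu(\theta)$ equals $2^{-j}$ if $l$ is a signed sum of $j$ distinct powers of $4$, and equals $0$ otherwise.

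Let $\psi$ be the inverse of the homeomorphism $\theta\mapsto(\theta+\nu([0,\theta]))/2$. Let $S$ be the preimage under $\psi$ of a Lebesgue-null Borel set carrying $\nu$. Then $\psi$ maps $\mathbf 1_S\,dx$ to $\nu/2$, and $\psi'=2(1-\mathbf 1_S)$ almost everywhere. Put $\lambda_3=1$ on $S$ and $\lambda_3=1/3$ elsewhere, so that $\phi_3(x)=x+\psi(x)$. Consider
\begin{gather*}
(\partial_t+\partial_x)w_1=(\partial_t+\partial_x)w_2=0,\qquad (\partial_t+\lambda_3\partial_x)w_3=12\,\mathbf 1_S\,(w_1-w_2),\\
w_1(t,0)=w_2(t,1)+w_3(t,1),\qquad w_2(t,0)=U(t),\qquad w_3(t,0)=0 .
\end{gather*}
At frequency $s$, with $y=w_1(0)$, one finds $w_1=e^{-sx}y$, $w_2=e^{-sx}U$, and
\[
w_3(x)=6(y-U)\mu(x,s),\qquad \mu(x,s)=e^{-s\phi_3(x)}\int_0^{\psi(x)}e^{s\theta}\,d\nu(\theta).
\]
The first boundary condition reads $qy=pU$, with $q=1-6\mu(1,\cdot)$ and $p=q-(1-e^{-s})$.

\textbf{It is stabilizable.}
At the zeros of $1-e^{-s}$ we have $|q(2\pi il)|=|1-6\widehat\nu(l)|\ge1/4$, and $q'$ is bounded on $\Pi_1$. Hence $|q|+|p|$ is bounded below on $\Pi_1$. Carleson's theorem~\cite{Carleson} gives bounded holomorphic functions $\alpha,\beta$ on $\{\Re s>-1\}$ with $\alpha q-\beta p=1$. After symmetrization they are real on the real axis.

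For a given initial state, the method of characteristics gives $q\widehat y-p\widehat U=\widehat g$, where hats now denote Laplace transforms and $g$ is square integrable with compact support. The choice $\widehat U=\beta\widehat g$ yields $\widehat y=\alpha\widehat g$. By the Paley--Wiener theorem, $e^ty$ and $e^tU$ are square integrable. This gives~\eqref{eq:cost} with $\omega'=1$.

\textbf{No controller with $k=0$ stabilizes it.}
Given such a controller, write $\F w=F_1y+F_2U+6F_3(y-U)$. Here $F_1$ and $F_2$ are finite sums of exponentials, and $F_3=\sum_jc_j\mu(x_j,\cdot)$. All three tend to zero as $s\to+\infty$. Use the unknowns $(y-U,U)$, and note that $Vz=O(1/|s|)(|y|+|U|)$. For large $|s|$ in $\Pi_1$, the eigenvalues are then the zeros of a holomorphic function $f_6(s)+o(1)$, where
\[
f_\sigma(s)=\det\begin{pmatrix}1-\sigma\mu(1,s)&1-e^{-s}\\-F_1(s)-\sigma F_3(s)&1-F_1(s)-F_2(s)\end{pmatrix}.
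\]
This function is real on $\R$, tends to $1$ at $+\infty$, and satisfies
\begin{equation}\label{eq:sign}
f_\sigma(0)=(1-\sigma)\big(1-F_1(0)-F_2(0)\big).
\end{equation}

Let $\theta$ range over the finite set formed by the exponents of $F_1,F_2$ and the numbers $\phi_3(x_j)$. Choose $j_1<j_2<\cdots$ so that each sequence $\exp(2\pi i4^{j_l}\theta)$ converges, and put $k_l=4^{j_{l+1}}-4^{j_l}$. Then $e^{2\pi ik_l\theta}\to1$ for these $\theta$. For each fixed integer $k'$, we have $\widehat\nu(k'+k_l)=\widehat\nu(k')/4$ when $l$ is large. So the functions $e^{2\pi ik_l\,\cdot}$ converge weakly to $1/4$ in $L^2(\nu)$. It follows that
\[
f_\sigma(s+2\pi ik_l)\to f_{\sigma/4}(s)
\]
pointwise and boundedly, hence locally uniformly.

If the loop were stable, it would have no eigenvalue in some $\Pi_\varepsilon$ with $0<\varepsilon<1$. Two applications of Hurwitz's theorem would show that $f_{3/2}$ and $f_{3/8}$ have no zero in $\Pi_0$. Both would then be positive at $0$, which contradicts~\eqref{eq:sign}. This proves (c).

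\section*{Conclusion}

For nonresonant hyperbolic systems and networks, one integrator and finitely many point sensors achieve every decay rate below the open-loop optimum, and the integrator is sometimes indispensable. The loop can be made tolerant to input delays exactly when the principal part is stable. The sensors of the first stage are tied to the travel times, and we claim no robustness with respect to their positions. We leave two questions open: how the least number of sensors grows as (C1) and (C2) approach failure, and which systems admit a purely proportional law.

\appendix

\section{Proof of Lemma~\ref{lem:hf}}\label{app:hf}

The problem is equivalent to $w=Ey+\Rs(\Sigma w+hU+g)$. For $\varrho=w-Ey-\Rs g$, it reads
\[
(\Id-\Rs\Sigma)\varrho=\Rs\Sigma Ey+\Rs\Sigma\Rs g+\Rs hU .
\]
It suffices to show that $\Rs\Sigma E$, $\Rs\Sigma\Rs$ and $\Rs h$ tend to zero in norm, as operators with values in $\mathcal C$. Indeed, $(\Rs\Sigma)^2$ then tends to zero on $\mathcal C$, so $\Id-\Rs\Sigma$ has a holomorphic and uniformly bounded inverse.

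For $\Re s\ge1$, the Cauchy--Schwarz inequality gives $\|\Rs(s)\|_{L^2\to\mathcal C}\le C(\Re s)^{-1/2}$. This settles the limit $\Re s\to+\infty$, without Assumption~\ref{as:nonres}.

Now let $s$ tend to infinity in a vertical strip. Up to bounded factors, the entries of $\Rs\Sigma E$ and of the integral kernel of $\Rs\Sigma\Rs$ have the form
\[
\int_Ie^{s\varphi(\xi)}f(\xi)\,d\xi,\qquad \varphi=\phi_i-\phi_j,\qquad f=\Sigma_{ij}/|\lambda_i|,
\]
where $I\subset[0,1]$ is an interval. The entries of $\Rs h$ have the same form, with $\varphi=\phi_i$ and $f=h_{ij}/|\lambda_i|$. In both cases $\varphi$ is Lipschitz and $\varphi'\ne0$ almost everywhere on $\{f\ne0\}$; in the first case this is Assumption~\ref{as:nonres}. By the area formula, the image of $\mathbf 1_Ie^{(\Re s)\varphi}f\,d\xi$ under $\varphi$ is absolutely continuous. The integral therefore tends to zero by the Riemann--Lebesgue lemma. The convergence is uniform in $I$ and $\Re s$, since the functions $\mathbf 1_Ie^{(\Re s)\varphi}f$ form a relatively compact subset of $L^1$. \qed

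\section{Proof of Lemma~\ref{lem:cl}}\label{app:cl}

\textbf{Step 1: the characteristic function.}
Consider the equation $(s-\Acl)(w,z)=(g,\zeta)$ for large $|s|$ in $\Pi_{\omega+1}$. We have $z=(s-A_c)^{-1}(\zeta+\G w)$. Express $w$ in terms of $y=\win$ and $U$ by Lemma~\ref{lem:hf}. The integral $\int_0^1k\,E(s)\,dx$ tends to zero, by the Riemann--Lebesgue lemma and dominated convergence. The boundary condition and the control law thus become
\begin{equation}\label{eq:char}
\left[\begin{pmatrix}\Id-KD(s)&-B\\-\F E(s)&\Id\end{pmatrix}+o(1)\right]\begin{pmatrix}y\\U\end{pmatrix}=O\big(\|g\|_{L^2}+|\zeta|\big).
\end{equation}
The matrix is bounded and holomorphic, with determinant
\[
\chi(s)=\det\Delta_\F(s)+o(1).
\]
Such a point $s$ is an eigenvalue if $\chi(s)=0$. Otherwise it belongs to the resolvent set, and the resolvent maps into $H^1\times\C^{n_c}$, so it is compact. Without Assumption~\ref{as:nonres}, all this remains valid as $\Re s\to+\infty$, and then $\chi(s)\to1$.

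\textbf{Step 2: proof of (a).}
Cut $[0,1]$ at the positions of all sensors. Let $S(w)$ be the sum of the squared moduli of the components of $w$ at the cuts, plus $|\wout|^2$. On $\operatorname{dom}\Acl$,
\[
|\win|^2+2|U|^2+|\G w|^2\le C_0\big(S(w)+\|w\|_{L^2}^2+|z|^2\big)
\]
for some $C_0$. On each subinterval, let $\rho_i$ be affine, equal to $1$ at the upstream end for $w_i$ and to $C_0+1$ at the downstream end. Use the equivalent norm
\[
\|(w,z)\|_\rho^2=\sum_i\int_0^1\frac{\rho_i}{|\lambda_i|}|w_i|^2\,dx+|z|^2 .
\]
Integrating by parts on each subinterval, and applying Young's inequality to the terms $hU$ and $\G w$, we obtain
\begin{align*}
2\Re\langle\Acl(w,z),(w,z)\rangle_\rho&\le|\win|^2-C_0S(w)+|U|^2+|\G w|^2+C\|(w,z)\|_\rho^2\\
&\le-|U|^2+C'\|(w,z)\|_\rho^2 .
\end{align*}
By Step~1, $s-\Acl$ is onto for large real $s$. The Lumer--Phillips theorem in Hilbert space~\cite{EN} gives the semigroup. Integrating the last inequality in time gives the bound on $U$, first for data in the domain and then by density.

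\textbf{Step 3: proof of (b).}
Under~\eqref{eq:inf}, equation~\eqref{eq:char} shows that the resolvent exists and is uniformly bounded for large $|s|$ in $\Pi_\omega$. If there is no eigenvalue in $\Pi_\omega$, it is bounded on all of $\Pi_\omega$. The Gearhart--Pr\"uss theorem~\cite[Theorem~V.1.11]{EN} states that, in a Hilbert space, this implies $\omega$-stability.

Conversely, an $\omega$-stable loop has no eigenvalue in $\Pi_{\omega'}$ for some $\omega'>\omega$. Suppose that $\det\Delta_\F(s_l)\to0$ with $s_l\in\Pi_\omega$. As in Proposition~\ref{prop:nec}, the real parts are bounded and we may assume that $|s_l|\to\infty$. Along a subsequence, $\det\Delta_\F(s_l+\cdot)$ converges locally uniformly to a finite sum of exponentials $f$, with $f(0)=0$ and $f(+\infty)=1$. Near $0$, the functions $\chi(s_l+\cdot)$ have the same limit. By Hurwitz's theorem there are eigenvalues $s_l+o(1)$, a contradiction.

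\textbf{Step 4: proof of (c).}
Under~\eqref{eq:inf}, the eigenvalues in $\Pi_\omega$ form a bounded discrete set without accumulation point, hence a finite set. For a solution of~\eqref{eq:res} with $g=0$, Lemma~\ref{lem:hf} gives
\[
\Delta_\F(s)y=Bu+o(1)(|y|+|U|),\qquad U=\F E(s)y+u+o(1)(|y|+|U|).
\]
Hence $|y|+|U|\le C|u|$, and $w=E(s)\Delta_\F(s)^{-1}Bu+o(1)|u|$ in $\mathcal C$. This is~\eqref{eq:gain}. \qed

\section{Proof of Lemma~\ref{lem:decay}}\label{app:decay}

\textbf{Step 1: surjectivity.}
We use the matrix form of Carleson's corona theorem~\cite{Carleson,Fuhrmann}: a bounded holomorphic matrix function $R$ on a half-plane with $RR^*\ge c^2\Id>0$ has a bounded holomorphic right inverse. By (C2), it applies to $R(s)=[\Id-KD(s),-B]$ on $\{\Re s>0\}$.

Let $T$ be the operator from $L^2((0,\infty),\C^{N+d})$ to $L^2((0,\infty),\C^N)$ given by~\eqref{eq:D} with a continuous variable, functions being extended by zero. The Laplace transform turns $T$ into multiplication by $R$. So $T$ is onto, and $\|T^*g\|\ge c_1\|g\|$ for some $c_1>0$.

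Let $\eta$ be finitely supported in $\Gamma_j$. Put $I_\gamma=(\gamma,\gamma+\varepsilon)$ if $j=0$, and $I_\gamma=(\gamma-\varepsilon,\gamma)$ if $j=1$. For $g=\sum_\gamma\eta(\gamma)\mathbf 1_{I_\gamma}$ and small $\varepsilon$,
\[
T^*g=\mathbf 1_{(0,\infty)}\sum_{\gamma\in\Gamma}(\mathcal D^*\eta)(\gamma)\,\mathbf 1_{I_\gamma}.
\]
This sum is finite. For small $\varepsilon$ its intervals are disjoint, and the cutoff retains exactly those with $\gamma\in\Gamma_j$. Thus $\|g\|^2=\varepsilon\|\eta\|^2$ and $\|T^*g\|^2=\varepsilon\|T_j^*\eta\|^2$. By density, $T_jT_j^*\ge c_1^2\Id$, and $T_j$ is onto.

\textbf{Step 2: summability.}
We follow~\cite{DMS}. With $\alpha=\|T_j\|^{-2}$, the operator $\Id-\alpha T_jT_j^*$ has norm at most $\rho=1-\alpha c_1^2<1$, and
\[
T_j^\dagger=\alpha\sum_{l\ge0}T_j^*\,(\Id-\alpha T_jT_j^*)^l .
\]
The blocks of the $l$th term are bounded by $C\rho^l$. The block $(\gamma,\gamma')$ vanishes unless $\gamma-\gamma'=\sum_in_i\tau_i$ for some integers $n_i$ with $\sum_i|n_i|\le2l+1$. So each row and each column of that term has at most $(4l+3)^N$ nonzero blocks. The series $\sum_l(4l+3)^N\rho^l$ converges, which proves the lemma. \qed

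\end{document}
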